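\documentclass[10pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\alph*)}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Star}{S}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\relint}{relint}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sb}{\overline\Sigma}
\renewcommand{\phi}{\varphi}

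\title{\large Chow Groups of Cone Complexes and the Kernel of Tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross constructed a tropicalization map from the Chow group of a complete toroidal embedding in characteristic $0$ to the Chow group of its weakly embedded extended cone complex. We determine the target and the kernel of this map with rational coefficients. The Chow groups of every weakly embedded cone complex have a finite presentation by Minkowski weights and are dual to an explicit ring of piecewise polynomials. A cycle class tropicalizes to zero exactly when it is orthogonal to this ring. We also extend the map and its compatibilities to all proper schemes over the Artin fan of a cone complex, over any field. As applications we characterize the smooth pairs for which tropicalization is injective, and show that it is an isomorphism over $\Z$ for spaces of genus $0$ logarithmic stable maps to toric varieties.
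\end{abstract}

\section{Introduction}

A subvariety of an algebraic torus determines a weighted fan, whose weights are the intersection numbers of its closure with the orbits of a suitable toric compactification \cite{Tev07,ST08}. This links the Chow cohomology of toric varieties \cite{FS97} to tropical intersection theory \cite{AR10}. Gross \cite{G18} removed the need for an ambient torus. Let $X_0\subseteq X$ be a complete strict toroidal embedding over an algebraically closed field of characteristic $0$. The units on $X_0$ define a map $\phi$, not necessarily injective, from the cone complex $\Sigma$ of $X$ to a vector space. Gross calls such a pair a weakly embedded cone complex, and defines cycles and rational equivalence on its compactification $\Sb$. His main theorem says that tropicalization commutes with toroidal push-forwards and with intersections with boundary divisors, and induces a homomorphism
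\[
\Trop_X\colon A_*(X)\to A_*(\Sb).
\]

That theorem does not say how much $\Trop_X$ remembers. Its target is defined by infinitely many generators and relations and is not computed in \cite{G18}. There are related computations in the embedded case. Allermann, Hampe and Rau determine the bounded Chow groups of $\R^n$ \cite{AHR16}. Meyer shows, with different definitions, that tropicalization is an isomorphism on cycle classes of toric varieties \cite{Mey11}. Amini and Piquerez identify the tropical homology $H_{k,k}$ of a compactified unimodular fan with its Minkowski weights \cite{AP24}. Later work on toroidal embeddings refines the affine structure and treats line bundles \cite{CG24}. We know of no computation for non-injective $\phi$, and there the answer suggested by fans is wrong. For $\Pj^2$ with two boundary lines there are nonzero Minkowski weights in dimensions $1$ and $2$, yet $A_1(\Sb)=A_2(\Sb)=0$.

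We first compute the target for every weakly embedded cone complex. Consider the piecewise polynomials on the barycentric subdivision of $\Sigma$, modulo the linear functions coming from $\phi$. Call such a class \emph{admissible} if, near each cone $\tau$, it is pulled back from the star of $\tau$. The admissible classes form a ring $A^*(\Sb)$. Theorem \ref{thm:duality} gives a perfect pairing of finite-dimensional spaces
\[
A^k(\Sb)\times A_k(\Sb)_\Q\to\Q ,
\]
together with a finite presentation of $A_k(\Sb)_\Q$ by Minkowski weights.

We then turn to the map. Theorem \ref{thm:trop} proves Gross's theorem, with integer coefficients, for every proper scheme with a morphism to the Artin fan of $\Sigma$. The field is arbitrary, and neither the schemes nor the morphisms need be toroidal. Theorem \ref{thm:kernel} determines the kernel in the same generality: a class tropicalizes to zero in $A_k(\Sb)_\Q$ if and only if it has degree zero against every admissible class. Rational coefficients are needed for the duality, because $A_k(\Sb)$ can have torsion. We do not determine this torsion for general $\Sigma$, and we do not know whether it is always finite.

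Several of our tools are borrowed. The functionals on Stanley--Reisner rings that we use are Lee's linear stresses \cite{Lee96}. Our treatment of degenerate cones adapts the argument of Atiyah and Bott with Euler classes that are not zero divisors \cite{AB83}. Admissibility is modelled on Kimura's descent criterion \cite{Kim92}; compare the strong cycles of Edidin and Satriano \cite{ES17}. The flattening argument is Tevelev's \cite{Tev07}, and the evaluation of piecewise polynomials on logarithmic schemes is standard \cite{HS22,MPS23}.

The paper is organized as follows. Section \ref{sec:cc} compares Minkowski weights with stresses when $\phi$ is not injective. Section \ref{sec:chow} proves a moving lemma and the duality theorem. Section \ref{sec:trop} constructs the tropicalization map and finds its kernel. Section \ref{sec:app} decides when it is injective for smooth pairs, and strengthens the correspondence of \cite{G18} for genus $0$ logarithmic stable maps to an isomorphism of integral Chow groups.

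\section{Cone Complexes and Stresses}\label{sec:cc}

In this section and the next, weights, cycles and rational equivalences have rational coefficients unless stated otherwise. References to \cite{G18} use the numbering of its first arXiv version.

\subsection{Cone Complexes}

A \emph{weakly embedded cone complex}, or \emph{complex}, is a finite connected cone complex $\Sigma$ with a lattice $N$ and a continuous map $\phi\colon|\Sigma|\to N_\R$ that is integral linear on each cone. Morphisms include a compatible map of lattices. We write $M$ for the dual of $N$ and regard its elements as functions on $|\Sigma|$. A cone $\tau$ has its own lattice $N^\tau$, and we put $N_\tau=N\cap\operatorname{span}\phi(\tau)$. The star $\Star(\tau)$ consists of the cones $\sigma/\tau$ for $\sigma\succeq\tau$ and is weakly embedded in $N/N_\tau$.

We recall the constructions of \cite[Section 3]{G18}. A Minkowski weight $c\in\MW_k(\Sigma)$ is a function on the $k$-cones such that $\sum_{\sigma\succ\tau}c(\sigma)u_{\sigma/\tau}=0$ in $N/N_\tau$ for every $(k-1)$-cone $\tau$. Here $u_{\sigma/\tau}$ is the image of the positive generator of $N^\sigma/N^\tau$. The weight $c$ induces a Minkowski weight $c/\tau$ on each star $\Star(\tau)$. The group $Z_k(\Sigma)$ is the direct limit of the groups $\MW_k$ over all subdivisions, and $Z_k(\Sb)=\bigoplus_\tau Z_k(\Star(\tau))$. Cycles push forward functorially, with lattice indices as multiplicities.

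For a conewise integral linear function $\psi$ one sets $\psi\cdot c=\sum_\rho\psi(e_\rho)\,c/\rho$, where $\rho$ runs over the rays and $e_\rho$ is the primitive generator. If $c$ lives on a subdivision, this sum is formed there and pushed forward. Let $\Pi$ be the complete fan in $\R$, with coordinate $t$. Rational equivalence $\sim$ is generated by the cycles $p_*(t\cdot W)$ with $W\in Z_{k+1}(\Star(\tau)\times\Pi)$, where $p$ is the first projection. The quotient is $A_k(\Sb)$. Push-forwards respect $\sim$ \cite[Prop.~3.21]{G18}.

Finally, suppose that $\psi$ agrees on each cone $\sigma$ with some $\psi_\sigma\in M_\Q$. Then
\begin{equation}\label{eq:cup}
(\psi\cup c)(\tau)=\sum_{\sigma\succ\tau}c(\sigma)\,(\psi_\sigma-\psi_\tau)(u_{\sigma/\tau})
\end{equation}
is a Minkowski weight. These cup products are bilinear, vanish for $\psi\in M$, are compatible with subdivisions, and commute with each other \cite[Constr.~3.14, Prop.~3.15]{G18}.

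We call a complex \emph{simplicial} if its cones are simplicial and any two meet in a single face. We then identify cones with their sets of rays. It is \emph{unimodular} if, in addition, the ray generators of each cone form a basis of its lattice. A morphism of simplicial complexes is \emph{simplicial} if it maps each ray onto a ray or to $0$. Every morphism becomes simplicial on suitable subdivisions, which can be chosen to refine given ones \cite[proof of Thm.~4.10]{G18}.

\begin{defn}
A \emph{standard subdivision} $\Delta$ of $\Sigma$ is either a barycentric subdivision, with respect to any lattice points in the relative interiors of the cones, or $\Sigma$ itself if $\Sigma$ is simplicial. For $\tau\in\Sigma$, let $\hat\tau\in\Delta$ be the ray through the barycenter of $\tau$ in the first case (with $\hat0=0$), and $\tau$ in the second. Let $U_\tau$ be the subcomplex of $\Delta$ formed by the cones containing $\hat\tau$ and their faces.
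\end{defn}

Every cone of $\Delta$ that meets $\relint\tau$ contains $\hat\tau$. The complex $U_\tau$ is the join $\Delta|_\tau*L_\tau$ of the subdivision of $\tau$ with the subcomplex $L_\tau$ spanned by its remaining rays. The projections $\sigma\to\sigma/\tau$ define a simplicial morphism
\[
\pi_\tau\colon U_\tau\to\Delta_\tau
\]
to a standard subdivision $\Delta_\tau$ of $\Star(\tau)$. It contracts $\tau$ and maps $L_\tau$ homeomorphically onto $\Delta_\tau$. When we use this notation for a simplicial complex without naming a subdivision, the complex is its own standard subdivision.

\subsection{Stresses}

Let $\Gamma$ be simplicial, with primitive ray generators $e_i$. Let $x_i$ be the conewise linear function with $x_i(e_j)=\delta_{ij}$. These functions generate the Stanley--Reisner ring $\Q[\Gamma]$, in which a monomial vanishes exactly when its variables do not span a cone. We put
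\[
R(\Gamma)=\Q[\Gamma]/(M),\qquad H_k(\Gamma)=\operatorname{Hom}(R^k(\Gamma),\Q),
\]
and call the elements of $H_k(\Gamma)$ \emph{stresses}. Morphisms pull back functions, so they push forward stresses. A stress is \emph{supported} on a subcomplex if it is pushed forward from it, that is, if it kills all monomials vanishing on that subcomplex.

For a cone $\gamma$ let $\mult(\gamma)=[N^\gamma:\sum_{i\in\gamma}\Z e_i]$ and $x_\gamma=\mult(\gamma)\prod_{i\in\gamma}x_i$. Multiplicativity of indices gives
\begin{equation}\label{eq:product}
x_\gamma=x_\tau\cdot\pi_\tau^*x_{\gamma/\tau}\qquad\text{for }\tau\preceq\gamma .
\end{equation}
The \emph{weight} of $h\in H_k(\Gamma)$ is the function $w(h)\colon\gamma\mapsto h(x_\gamma)$ on the $k$-cones.

\begin{lem}\label{lem:weight}
Let $h\in H_k(\Gamma)$.
\begin{enumerate}
\item $w(h)$ is a Minkowski weight.
\item If $f\colon\Gamma\to\Gamma'$ is simplicial, then $w(f_*h)=f_*w(h)$.
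\item For a ray $u$, the stress $h_u=h(x_u\,\cdot\,)$ is supported on $U_u$, and $w(\pi_{u*}h_u)=w(h)/u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be a $(k-1)$-cone and let $m\in M$ vanish on $N_\tau$. By \eqref{eq:product} we have $m\,x_\tau=\sum_{\gamma\succ\tau}m(u_{\gamma/\tau})x_\gamma$, and applying $h$ gives a). Expanding the product defining $x_{\gamma'}$ gives $f^*x_{\gamma'}=\sum_\gamma[N^{\gamma'}:f(N^\gamma)]\,x_\gamma$, where $\gamma$ runs over the $k$-cones mapped onto $\gamma'$. This is b). Part c) follows from \eqref{eq:product}.
\end{proof}

For a cone $\gamma$, let $K_\gamma$ be the space of rational linear relations among the vectors $\phi(e_i)$, $i\in\gamma$. We view all the $K_\gamma$ as subspaces of the vector space with basis the rays of $\Gamma$. We call $\gamma$ \emph{degenerate} if $K_\gamma\neq0$.

\begin{lem}\label{lem:join}
Let $\tau\in\Gamma$, let $L\subseteq L_\tau$ be a subcomplex, and put $\overline L=\pi_\tau(L)$. Let $z_1,\dots,z_s$ be linear forms in the $x_i$, $i\in\tau$, that restrict to a basis of $K_\tau^*$. Then $R(\tau*L)$ is the polynomial ring $R(\overline L)[z_1,\dots,z_s]$. Modulo $R^1(\overline L)$, each $x_i$ with $i\in\tau$ equals the linear form in the $z_j$ given by $x_i|_{K_\tau}$.
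\end{lem}

\begin{proof}
Dividing $\Q[\tau*L]$ by the elements of $M$ that vanish on $N_\tau$ gives the polynomial ring $R(\overline L)[x_i:i\in\tau]$. Choose $m_1,\dots,m_r\in M$ restricting to a basis of the dual of $N_\tau$. The forms $m_a|_\tau$ are a basis of the annihilator of $K_\tau$, so together with the $z_j$ they form a new set of variables. The remaining relations $m_a=0$ identify each $m_a|_\tau$ with an element of $R^1(\overline L)$.
\end{proof}

Now let $\Delta$ be a standard subdivision of any $\Sigma$, let $\tau\in\Sigma$ and let $L\subseteq L_\tau$. Restricting to a maximal cone of $\Delta|_\tau$, we deduce from the lemma that
\begin{equation}\label{eq:inj}
\pi_\tau^*\colon R(\pi_\tau(L))\to R(\Delta|_\tau*L)\quad\text{is injective.}
\end{equation}

\subsection{Degenerate Weights}

If $\tau$ is a facet of $\gamma$, then $u_{\gamma/\tau}\neq0$ if and only if $K_\gamma=K_\tau$. Hence every Minkowski weight $c$ on $\Gamma$ is a sum of Minkowski weights
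\[
c=\sum\nolimits_K c_K ,
\]
where $c_K$ is the restriction of $c$ to the cones with $K_\gamma=K$. The non-degenerate part $c_0$ is compatible with subdivisions.

\begin{constr}[The stress of a cycle]\label{con:stress}
Let $c\in\MW_k(\Gamma)$, and let $\Gamma_0$ be the subcomplex of non-degenerate cones. On each cone of $\Gamma_0$, every $x_i$ agrees with an element of $M_\Q$. So we can define, with cup products taken on $\Gamma_0$,
\[
h_c(x_{i_1}\cdots x_{i_k})=x_{i_1}\cup\dots\cup x_{i_k}\cup c_0\in\MW_0(\Gamma_0)=\Q .
\]
This functional on polynomials kills the multiples of $M$. By \eqref{eq:cup}, if $(x_i\cup c')(\tau)\neq0$, then $\tau\cup\{i\}$ is a face of a cone in the support of $c'$. By induction, $h_c$ kills every monomial whose variables do not span a cone of $\Gamma_0$. Thus $h_c$ is a stress supported on $\Gamma_0$. For $i\notin\tau$ and $\gamma=\tau\cup\{i\}$, formula \eqref{eq:cup} reads $(x_i\cup c')(\tau)/\mult(\tau)=c'(\gamma)/\mult(\gamma)$. Therefore $w(h_c)=c_0$.

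Since cup products are compatible with subdivisions, every cycle $A\in Z_k(\Sigma)$ defines in this way a number $h_A(P)$ for each polynomial $P$ of degree $k$ in piecewise linear functions. It is linear in $A$ and independent of the subdivision used.
\end{constr}

A stress supported on $\Gamma_0$ is determined by its weight. Indeed, suppose that a monomial with set of variables $\gamma\in\Gamma_0$ is divisible by $x_i^2$. Choose $m\in M_\Q$ agreeing with $x_i$ on $\gamma$, and replace one factor $x_i$ by $x_i-m$. This produces monomials in more variables, so the $x_\gamma$ span $R(\Gamma_0)$. In the presence of degenerate cones this fails, and the following notion controls the failure.

\begin{defn}
Let $\Delta$ be a standard subdivision of $\Sigma$. A stress on $\Delta$ is \emph{null} if it is a sum of stresses $h$, each supported on some $U_\tau$ with $0\neq\tau\in\Sigma$ and satisfying $\pi_{\tau*}h=0$.
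\end{defn}

\begin{prop}\label{prop:lift}
Let $\Gamma$ be simplicial.
\begin{enumerate}
\item Every $c\in\MW_k(\Gamma)$ is the weight of a stress. If $c_0=0$, this stress can be chosen null.
\item For every $h\in H_k(\Gamma)$, the stress $h-h_{w(h)}$ is null.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K\neq0$ be one of the spaces $K_\gamma$, with $\dim\gamma\le k$. Let $\tau$ be the cone spanned by the rays that occur in the relations in $K$, and put $d=\dim\tau\geq1$. Then $K_\tau=K$. Let $L\subseteq L_\tau$ consist of the cones $\eta$ with $K_{\tau\cup\eta}=K$, and put $U=\tau*L$. The complex $\overline L=\pi_\tau(L)$ has no degenerate cones.

By Lemma \ref{lem:join} we have $R(U)=R(\overline L)[z_1,\dots,z_s]$, which we filter by the degree in the $z_j$. No $x_i$ with $i\in\tau$ vanishes on $K$. So $x_\tau$ has $z$-degree $d$, and its leading form is a nonzero element of $\Q[z_1,\dots,z_s]$. Such a form is not a zero divisor in $R(U)$. Hence multiplication by $x_\tau$ is injective, and its image contains no nonzero element of $z$-degree less than $d$. It follows that for each $g\in H_{k-d}(U)$ there is a $g'\in H_k(U)$ such that
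\[
g'(x_\tau Q)=g(Q)\ \text{ for all }Q,\qquad g'=0\ \text{ in $z$-degree less than }d .
\]
The stress $g'$ is null, because it vanishes on $R(\overline L)$. Moreover $g'(x_\gamma)=0$ whenever $\gamma$ does not contain $\tau$, since $x_\gamma$ then has $z$-degree less than $d$.

For a), the weight $c_K/\tau$ is supported on $\overline L$, so it is the weight of a stress on $\overline L$ by Construction \ref{con:stress}. Extend that stress from $R(\overline L)$ to a functional $g$ on $R^{k-d}(U)$. Then $w(g')=c_K$ by \eqref{eq:product}. Adding these stresses for all $K\neq0$ to $h_c$ proves a).

For b), part a) reduces us to showing that a stress $h$ with $w(h)=0$ is null. Consider the smallest subcomplex supporting $h$. If it has no degenerate cones, then $h=0$. Otherwise choose $K$ of maximal dimension among the spaces $K_\gamma$ of its cones. By maximality, $g=h(x_\tau\,\cdot\,)$ is supported on $U$. The stress $h-g'$ kills all multiples of $x_\tau$, and it again has weight $0$. Its support contains no cone with $K_\gamma=K$. Any new cone in its support lies in $U$, so its space of relations is a proper subspace of $K$. We conclude by induction on $\dim K$ and on the number of spaces of that dimension which occur.
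\end{proof}

\section{Chow Groups of Weakly Embedded Cone Complexes}\label{sec:chow}

We fix a complex $\Sigma$ and a standard subdivision $\Delta$.

\subsection{Moving Cycles}

The first lemma translates a cycle to infinity. The second moves a cycle onto the cones of a given simplicial complex.

\begin{lem}\label{lem:translate}
Let $\tau\neq0$ and $B\in Z_k(U_\tau)$. Then $B\sim\pi_{\tau*}B$ in $\Sb$, where $\pi_{\tau*}B\in Z_k(\Star(\tau))$. This also holds with integer coefficients. In particular, $w(h)\sim0$ for every null stress $h$.
\end{lem}

\begin{proof}
Embed $\R_{\geq0}$ in $\R$. Let $C$ be the $1$-cycle on $\R_{\geq0}\times\Pi$ with weights $1,1,-1$ on the rays through $(1,1)$, $(0,-1)$, $(1,0)$. Then $B\times C$ is a cycle on $U_\tau\times\R_{\geq0}\times\Pi$. Only the first two rays contribute to $t\cdot(B\times C)$, and we find
\[
p_*\big(t\cdot(B\times C)\big)=B\times\{\infty\}-B\times\{0\}.
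\]
Here $B\times\{\infty\}$ is the copy of $B$ in the star of the ray $0\times\R_{\geq0}$. Choose a lattice point $v\in\relint\hat\tau$. The map $(b,y)\mapsto b+yv$ is a morphism $U_\tau\times\R_{\geq0}\to\Sigma$, and it induces $\pi_\tau$ on that star. Pushing forward gives $B\sim\pi_{\tau*}B$. The last assertion follows from Lemma \ref{lem:weight}~b).
\end{proof}

\begin{lem}\label{lem:move}
Let $f\colon\Gamma\to\Gamma'$ be any morphism of simplicial complexes, and let $h\in H_k(\Gamma)$. Then $f_*w(h)\sim w(f_*h)$ in $\overline{\Gamma'}$. This holds with integer coefficients if both complexes are unimodular and $h$ is integral on monomials.
\end{lem}

\begin{proof}
Let $J\subseteq\Gamma\times\Gamma'$ consist of the cones $\gamma\times\gamma'$ such that $f(\gamma)$ and $\gamma'$ lie in a common cone of $\Gamma'$. This is a simplicial complex containing $\Gamma$ and $\Gamma'$. Define $F\colon J\to\Gamma'$ by $F(a,b)=f(a)+b$, and weakly embed $J$ by composing $F$ with the weak embedding of $\Gamma'$. We regard $h$ as a stress on $J$.

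For a ray $u$ of $\Gamma$, let $r_u\colon J\to J$ be the conewise linear map that sends $e_u$ to $f(e_u)\in|\Gamma'|$ and fixes all other ray generators. It satisfies $F\circ r_u=F$, so it acts on $R(J)$ and on stresses. Let $\tau$ be the cone of $J$ spanned by $u$ and the smallest cone of $\Gamma'$ containing $f(e_u)$. Every cone containing $u$ lies in $U_\tau$. The map $r_u$ preserves $U_\tau$ and is the identity outside it, so $r_u^*$ fixes every monomial that vanishes on $U_\tau$. It also fixes the variables $x_j$ with $j\notin\tau$. Hence, for every stress $g$ on $J$, the difference $g-r_{u*}g$ is supported on $U_\tau$ and is killed by $\pi_{\tau*}$. By Lemma \ref{lem:translate} we get $w(g)\sim w(r_{u*}g)$.

The composite of all the $r_u$ is $F$ followed by the inclusion $\Gamma'\subseteq J$. Therefore $w(h)\sim w(f_*h)$ in $\overline J$, and we push this forward by $F$. In the unimodular case all the stresses in this argument are integral on monomials.
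\end{proof}

\subsection{Admissible Classes}

\begin{defn}
A class $P\in R^k(\Delta)$ is \emph{admissible} if for every $\tau\in\Sigma$ there is a class $P_\tau\in R^k(\Delta_\tau)$ with $P|_{U_\tau}=\pi_\tau^*P_\tau$ in $R(U_\tau)$. The admissible classes form a graded subring $A^*(\Sb)$ of $R(\Delta)$.
\end{defn}

Equivalently, $A^k(\Sb)$ is the annihilator of the null stresses in $H_k(\Delta)$. The class $P_\tau$ is unique by \eqref{eq:inj}, and it is admissible on $\Star(\tau)$ with $(P_\tau)_{\sigma/\tau}=P_\sigma$. To see this, note that the preimage of $U_{\sigma/\tau}$ under $\pi_\tau$ is contained in $U_\sigma$. On this preimage we have $\pi_\tau^*P_\tau=P=\pi_\tau^*\pi_{\sigma/\tau}^*P_\sigma$, and \eqref{eq:inj} allows us to cancel $\pi_\tau^*$.

Using Construction \ref{con:stress}, we define a pairing of $A^k(\Sb)$ with $Z_k(\Sb)$ by
\[
\langle P,A\rangle=h_A(P_\tau)\qquad\text{for }A\in Z_k(\Star(\tau)).
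\]

Let $f\colon\Gamma\to\Delta$ be a morphism from a simplicial complex. Let $\gamma\in\Gamma$, and let $\sigma\in\Sigma$ be the cone with $f(\relint\gamma)\subseteq\relint\sigma$. Each cone containing $\gamma$ maps into a cone of $\Delta$ that meets $\relint\sigma$, so $f(U_\gamma)\subseteq U_\sigma$. Moreover $\pi_\sigma\circ f=f_\gamma\circ\pi_\gamma$, where $f_\gamma\colon\Star(\gamma)\to\Delta_\sigma$ is the induced morphism. For admissible $P$ this gives
\begin{equation}\label{eq:pull}
(f^*P)|_{U_\gamma}=\pi_\gamma^*f_\gamma^*P_\sigma .
\end{equation}

\begin{lem}\label{lem:projection}
Let $P\in A^k(\Sb)$, let $f\colon\Gamma\to\Delta$ be a morphism from a simplicial complex, and let $h\in H_k(\Gamma)$. Then $h(f^*P)=\langle P,f_*w(h)\rangle$.
\end{lem}

\begin{proof}
Put $A=w(h)$. By \eqref{eq:pull}, every null stress on $\Gamma$ kills $f^*P$. So Proposition \ref{prop:lift}~b) gives
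\begin{equation}\label{eq:onlyweight}
h(f^*P)=h_A(f^*P).
\end{equation}
The right side is unchanged when $\Gamma$ is subdivided. By Proposition \ref{prop:lift}~a), we may therefore subdivide $\Gamma$ and replace $h$ by any stress of weight $A$ on the subdivision. Thus we may assume that $f$ is a simplicial morphism to a simplicial subdivision $\Delta'$ of $\Delta$. Then $f_*h$ has weight $f_*A$ by Lemma \ref{lem:weight}~b). Applying \eqref{eq:onlyweight} to $\Delta'\to\Delta$ yields $h(f^*P)=(f_*h)(P)=h_{f_*A}(P)$.
\end{proof}

\begin{prop}\label{prop:descends}
If $P\in A^k(\Sb)$ and $A\sim0$, then $\langle P,A\rangle=0$.
\end{prop}

\begin{proof}
Replacing $\Sigma$ by a star $\Star(\tau)$ and $P$ by $P_\tau$, we may assume that $A=p_*(t\cdot W)$ with $W\in Z_{k+1}(\Sigma\times\Pi)$. By Proposition \ref{prop:lift}~a), $W=w(h)$ for a stress $h$ on a simplicial subdivision $\Gamma$ of $\Delta\times\Pi$. The function $t=\sum_ut(e_u)x_u$ vanishes in $R(\Gamma)$, so
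\[
\sum\nolimits_u t(e_u)\,h_u(p^*P)=0 .
\]
For a ray $u$, let $\sigma\in\Sigma$ be the cone with $p(e_u)\in\relint\sigma$. By \eqref{eq:pull}, Lemma \ref{lem:weight}~c), and Lemma \ref{lem:projection} applied to $\Star(\sigma)$, we have
\[
h_u(p^*P)=(\pi_{u*}h_u)(p_u^*P_\sigma)=\langle P,p_{u*}(W/u)\rangle .
\]
Since $A=\sum_ut(e_u)\,p_{u*}(W/u)$, the assertion follows.
\end{proof}

\subsection{The Duality Theorem}

\begin{thm}\label{thm:duality}
Let $\Sigma$ be a weakly embedded cone complex with a standard subdivision $\Delta$.
\begin{enumerate}
\item The pairing $A^k(\Sb)\times A_k(\Sb)_\Q\to\Q$ is a perfect pairing of finite-dimensional vector spaces.
\item The map $\MW_k(\Delta)_\Q\to A_k(\Sb)_\Q$ is surjective. Its kernel is spanned by the Minkowski weights that, for some $0\neq\tau\in\Sigma$, are supported on $U_\tau$ and vanish on all $k$-cones of $L_\tau$.
\end{enumerate}
\end{thm}

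\begin{proof}
Let $H'\subseteq H_k(\Delta)$ be the space of null stresses. By Lemma \ref{lem:translate} and Proposition \ref{prop:descends} we have maps
\[
H_k(\Delta)/H'\xrightarrow{\ w\ }A_k(\Sb)_\Q\longrightarrow A^k(\Sb)^* .
\]
By Lemma \ref{lem:projection} their composite sends $h$ to $P\mapsto h(P)$. It is an isomorphism, because $A^k(\Sb)$ is the annihilator of $H'$ in the finite-dimensional space $R^k(\Delta)$.

We show that the first map is surjective. Let $A\in Z_k(\Star(\tau))$. By Proposition \ref{prop:lift}~a), $A$ is the weight of a stress on a simplicial subdivision of $\Delta_\tau$. By Lemma \ref{lem:move}, $A\sim w(h_1)$ for some $h_1\in H_k(\Delta_\tau)$. If $\tau=0$ we are done. Otherwise \eqref{eq:inj} shows that $h_1=\pi_{\tau*}h_2$ for some $h_2\in H_k(U_\tau)$, and Lemma \ref{lem:translate} gives $w(h_2)\sim\pi_{\tau*}w(h_2)=w(h_1)$. Hence both maps are isomorphisms, which proves a).

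The map $w\colon H_k(\Delta)\to\MW_k(\Delta)_\Q$ is onto, so the kernel in b) is $w(H')$. A weight $B$ supported on $U_\tau$ vanishes on the $k$-cones of $L_\tau$ if and only if $\pi_{\tau*}B=0$. Such weights lie in the kernel by Lemma \ref{lem:translate}, and their span contains $w(H')$ by Lemma \ref{lem:weight}~b).
\end{proof}

In particular, the ring $A^*(\Sb)$ is dual to a space that does not depend on $\Delta$. We record three special cases.

\begin{cor}\label{cor:special}
\leavevmode
\begin{enumerate}
\item The dual of $A_1(\Sb)_\Q$ is the space of functions that agree with an element of $M_\Q$ on each cone of $\Sigma$, modulo $M_\Q$.
\item If $\Sigma$ is simplicial and has no degenerate cones, then $A^*(\Sb)=R(\Sigma)$ and $A_k(\Sb)_\Q=\MW_k(\Sigma)_\Q$.
\item With integer coefficients, $A_k(\Sb)=0$ for $k>\dim\phi(|\Sigma|)$.
\end{enumerate}
\end{cor}

\begin{proof}
A conewise linear function on $U_\tau$ is pulled back along $\pi_\tau$ if and only if it vanishes on $\tau$. This gives a). In b), Lemma \ref{lem:join} shows that every class is admissible, and $w$ is bijective. In c), every $k$-cycle in a star is represented on a simplicial subdivision by a sum of weights $c_K$ with $K\neq0$. All cones in the support of $c_K$ contain a common nonzero face $\tau$. So $\pi_{\tau*}c_K=0$, and Lemma \ref{lem:translate} applies.
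\end{proof}

\section{Tropicalization}\label{sec:trop}

From now on, coefficients are integers unless indicated by a subscript $\Q$. In this section $\Bbbk$ is an arbitrary field.

\subsection{Schemes over Cone Complexes}

For a cone $\sigma$, let $Y_\sigma$ be the affine toric variety of $\sigma\subseteq N^\sigma_\R$, with torus $T_\sigma$. The \emph{Artin fan} $\cA_\Sigma$ is glued from the stacks $[Y_\sigma/T_\sigma]$ along faces; see \cite{Uli19}. Its points correspond to the cones of $\Sigma$, and we write $V(\tau)$ for the closure of the point $\tau$. The following facts are checked on toric charts.
\begin{itemize}
\item Morphisms of complexes induce morphisms of Artin fans. Those induced by subdivisions are proper, surjective, and isomorphisms over the open point.
\item A conewise integral linear function $\psi$ defines a Cartier divisor $D_\psi$, compatibly with pull-backs.
\item There is a smooth morphism $V(\tau)\to\cA_{\Star(\tau)}$. It pulls back $V(\sigma/\tau)$ to $V(\sigma)$, and $D_\psi$ to the restriction of $D_{\psi\circ\pi_\tau}$.
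\end{itemize}

\begin{defn}
A \emph{$\Sigma$-scheme} is a proper $\Bbbk$-scheme $X$ with a morphism $X\to\cA_\Sigma$ such that the pull-back of $\cO(D_m)$ has degree $0$ on all curves, for every $m\in M$. A \emph{morphism} from $X$ to a $\Sigma'$-scheme $X'$ consists of morphisms $f\colon X\to X'$ and $F\colon\Sigma\to\Sigma'$ that form a commutative square with the maps to the Artin fans.
\end{defn}

We write $X\cap V(\tau)$ for the preimage of $V(\tau)$, which is an $\Star(\tau)$-scheme. For a subdivision $\Gamma$ we put $X_\Gamma=X\times_{\cA_\Sigma}\cA_\Gamma$.

\begin{example}
A complete strict toroidal embedding is a scheme over its weakly embedded cone complex. More generally, a connected proper fine and saturated logarithmic scheme with Zariski logarithmic structure and without monodromy has a cone complex $\Sigma$ and a morphism to $\cA_\Sigma$. Both are functorial for all logarithmic morphisms \cite{Uli17,Uli19}. For $M$ one can take the lattice of functions $\psi$ for which $\cO(D_\psi)$ pulls back to the trivial bundle. In particular, every morphism $f$ of complete strict toroidal embeddings with $f(X_0)\subseteq X'_0$ gives a morphism in our sense.
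\end{example}

Let $\Gamma$ be simplicial and let $X$ be a $\Gamma$-scheme. The variable $x_i$ acts on $A_*(X)_\Q$ as the first Chern class of the $\Q$-Cartier divisor $D_i=D_{x_i}$. Divisors whose rays do not span a cone have empty intersection, so this defines an action of $\Q[\Gamma]$. Hence each $\alpha\in A_k(X)_\Q$ defines a stress
\[
h_\alpha\in H_k(\Gamma),\qquad h_\alpha(P)=\deg(P\cap\alpha).
\]
For a morphism $(f,F)$ over simplicial complexes, the projection formula gives
\begin{equation}\label{eq:push}
h_{f_*\alpha}=F_*h_\alpha .
\end{equation}

\subsection{Tropicalizations of Cycles}

Let $Z$ be an integral $\Sigma$-scheme whose generic point lies over the open point of $\cA_\Sigma$. For a subdivision $\Gamma$, let $Z^\Gamma\subseteq Z_\Gamma$ be the closure of this generic point.

\begin{lem}\label{lem:flatten}
There is a subdivision $\Gamma$ such that $Z^\Gamma$ is flat over $\cA_\Gamma$. The same then holds for all finer subdivisions.
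\end{lem}

\begin{proof}
If $Z^\Gamma$ is flat, so is its base change to a finer subdivision $\Gamma'$. That base change has no associated points outside the preimage of the open point, so it equals $Z^{\Gamma'}$. This proves the second assertion. As finitely many subdivisions of cones admit a common refinement on $\Sigma$ \cite[Lemma 3.9]{G18}, the first assertion is now local on $Z$.

So we may replace $Z$ by an affine open subset $U$ on which the map to $\cA_\Sigma$ lifts to $g\colon U\to Y_\sigma$. Put $T=T_\sigma$. Flatness over $[Y_\sigma/T]$ means flatness of the map $T\times U\to Y_\sigma$, $(s,y)\mapsto s\,g(y)$. Embed $T\times U$ equivariantly as a locally closed subvariety of a projective space $\Pj^n$ with a linear $T$-action. Let $G\subseteq Y_\sigma\times\Pj^n$ be the closure of the graph of this map.

Over $T\subseteq Y_\sigma$, the scheme $G$ is the family of translates of one subscheme of $\Pj^n$. It is therefore classified by an orbit map from $T$ to the Hilbert scheme. In an equivariant projective embedding of the Hilbert scheme this map is given by characters, so it extends to the toric variety of a subdivision $\Gamma$ of $\sigma$. The pull-back of the universal family is flat, and hence is the closure of its restriction to $T$. It contains $T\times U^\Gamma$ as an open subscheme, which is therefore flat.
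\end{proof}

\begin{lem}\label{lem:length}
Let $\Gamma$ be simplicial, and let $Y$ be a $\Gamma$-scheme of pure dimension $k$ that is flat over $\cA_\Gamma$. Then for every $k$-cone $\gamma$ the scheme $Y\cap V(\gamma)$ is finite, and
\[
w(h_{[Y]})(\gamma)=\dim_\Bbbk\cO(Y\cap V(\gamma)).
\]
For a simplicial subdivision $\Gamma'$, the weight $w(h_{[Y_{\Gamma'}]})$ is the refinement of $w(h_{[Y]})$.
\end{lem}

\begin{proof}
By flatness, $Y\cap V(\gamma)$ is empty or of pure codimension $\dim\gamma$, for every cone $\gamma$. On a simplicial toric variety the divisors $D_i$, $i\in\gamma$, meet properly, and their product is the cycle $[V(\gamma)]/\mult(\gamma)$ \cite[Lemma 12.5.2]{CLS}. Flat pull-back commutes with intersection with Cartier divisors \cite[Prop.~2.3]{F98}. Applying this on charts shows that $x_\gamma\cap[Y]$ is represented by $[Y\cap V(\gamma)]$, which gives the formula.

The formula also applies to $Y_{\Gamma'}$. Let $\gamma'$ be a $k$-cone of $\Gamma'$, and let $\gamma$ be the smallest cone of $\Gamma$ containing it. If $\dim\gamma>k$, then $Y\cap V(\gamma)$ is empty, and so is $Y_{\Gamma'}\cap V(\gamma')$. If $\dim\gamma=k$, then $V(\gamma')\to V(\gamma)$ is an isomorphism between their open points. The two finite schemes lie over these points, so they are isomorphic.
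\end{proof}

\begin{defn}
Let $X$ be a $\Sigma$-scheme, and let $Z\subseteq X$ be a $k$-dimensional subvariety with generic point over $\tau$. Regard $Z$ as an $\Star(\tau)$-scheme, and choose a simplicial subdivision $\Gamma$ of $\Star(\tau)$ as in Lemma \ref{lem:flatten}. The \emph{tropicalization} of $Z$ is
\[
\Trop_X(Z)=w(h_{[Z^\Gamma]})\in Z_k(\Star(\tau))\subseteq Z_k(\Sb).
\]
We extend $\Trop_X$ linearly to $Z_k(X)$.
\end{defn}

By Lemma \ref{lem:length}, this cycle has non-negative integer weights and does not depend on $\Gamma$. For a toroidal embedding in characteristic $0$ and unimodular $\Gamma$, its weights are the intersection numbers used in \cite[Defs.~4.5 and 4.8]{G18}. So it agrees with Gross's tropicalization. By definition, it is compatible with the inclusions $X\cap V(\tau)\subseteq X$.

If $Y$ is as in Lemma \ref{lem:length}, possibly reducible or non-reduced, then
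\begin{equation}\label{eq:flat}
\Trop_Y[Y]=w(h_{[Y]}).
\end{equation}
Indeed, write $[Y]=\sum a_j[Z_j]$, and choose $\Gamma'$ flattening all the $Z_j$. By flatness, the generic points of $Y$ and of $Y_{\Gamma'}$ lie over the open point. Hence $[Y_{\Gamma'}]=\sum a_j[Z_j^{\Gamma'}]$, and the last assertion of the lemma applies.

\begin{thm}\label{thm:trop}
Let $X$ be a $\Sigma$-scheme over any field.
\begin{enumerate}
\item For every morphism $(f,F)$ from $X$ to a $\Sigma'$-scheme $X'$, we have $\Trop_{X'}\circ f_*=F_*\circ\Trop_X$ on $Z_*(X)$.
\item Let $\psi$ be conewise integral linear on $\Sigma$, and let $Z\subseteq X$ be a subvariety with generic point over the open point. Then $\Trop_X(D_\psi\cdot[Z])=\psi\cdot\Trop_X(Z)$.
\item $\Trop_X$ induces a homomorphism $A_*(X)\to A_*(\Sb)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a), let $Z\subseteq X$ be a subvariety and put $Z'=f(Z)$. Passing to stars, we may assume that both generic points lie over the open points. Choose simplicial subdivisions $\Gamma$ and $\Gamma'$ that flatten $Z$ and $Z'$ and on which $F$ is simplicial. Then $f$ lifts to $Z^\Gamma\to Z'^{\,\Gamma'}$. By \eqref{eq:push},
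\[
F_*h_{[Z^\Gamma]}=\deg(Z/Z')\,h_{[Z'^{\,\Gamma'}]},
\]
where both sides are $0$ if $\dim Z'<\dim Z$. Now apply Lemma \ref{lem:weight}~b).

For b), part a) and the projection formula reduce us to the case where $\Sigma$ is unimodular and $Z$ is flat over $\cA_\Sigma$. Then $D_\psi\cdot[Z]=\sum_u\psi(e_u)[Z\cap V(u)]$, where $u$ runs over the rays. Each $Z\cap V(u)$ is flat over $\cA_{\Star(u)}$. By \eqref{eq:flat} and Lemma \ref{lem:length}, its tropicalization has weight $\dim_\Bbbk\cO(Z\cap V(\gamma))$ on $\gamma/u$. It therefore equals $\Trop_X(Z)/u$, as required.

For c), note that $X\times\Pj^1$ is a $(\Sigma\times\Pi)$-scheme on which $D_t=[0]-[\infty]$. Rational equivalence on $X$ is generated by the cycles $p_*(D_t\cdot[W])$, for subvarieties $W\subseteq X\times\Pj^1$ that dominate $\Pj^1$. The generic point of such a $W$ lies over a cone $\tau\times0$, so $W$ is a scheme over $\Star(\tau)\times\Pi$. By a) and b), the cycle $p_*(D_t\cdot[W])$ tropicalizes to $p_*(t\cdot\Trop(W))\sim0$.
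\end{proof}

\subsection{The Kernel}

\begin{prop}\label{prop:formula}
Let $\Sigma$ be simplicial and let $X$ be a $\Sigma$-scheme. For $\alpha\in A_k(X)_\Q$, the class $\Trop_X(\alpha)\in A_k(\Sb)_\Q$ is represented by $w(h_\alpha)$. If $\Sigma$ is unimodular, this holds with integer coefficients.
\end{prop}

\begin{proof}
We may assume that $\alpha=[Z]$ for a subvariety $Z$ with generic point over $\tau$. The divisors $D_i$, $i\in I$, have no common point on $V(\tau)$ unless $I\cup\tau$ spans a cone. So $h_\alpha$ is supported on $U_\tau$. Its push-forward $\pi_{\tau*}h_\alpha$ is the stress of $Z$ as an $\Star(\tau)$-scheme. Let $F\colon\Gamma\to\Star(\tau)$ be a unimodular subdivision flattening $Z$. Then $\pi_{\tau*}h_\alpha=F_*h_{[Z^\Gamma]}$ by \eqref{eq:push}. Lemmas \ref{lem:move} and \ref{lem:translate} now give
\[
\Trop_X(Z)=F_*w(h_{[Z^\Gamma]})\sim w(\pi_{\tau*}h_\alpha)\sim w(h_\alpha).
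\]
If $\Sigma$ is unimodular, the $D_i$ are Cartier and all these stresses are integral on monomials.
\end{proof}

For a standard subdivision $\Delta$, the morphism $X_\Delta\to X$ is proper and surjective. So every class in $A_k(X)_\Q$ is the push-forward of a class on $X_\Delta$. If $\Sigma$ is simplicial we can take $X_\Delta=X$.

\begin{thm}\label{thm:kernel}
Let $X$ be a $\Sigma$-scheme, and let $\alpha\in A_k(X)_\Q$ be the push-forward of $\alpha'\in A_k(X_\Delta)_\Q$. Then
\[
\langle P,\Trop_X(\alpha)\rangle=\deg(P\cap\alpha')\qquad\text{for all }P\in A^k(\Sb).
\]
Consequently, $\Trop_X(\alpha)=0$ in $A_k(\Sb)_\Q$ if and only if $\deg(P\cap\alpha')=0$ for all admissible $P$. The map $A_k(X)_\Q\to A_k(\Sb)_\Q$ is surjective if and only if no nonzero $P\in A^k(\Sb)$ has degree $0$ on all of $A_k(X_\Delta)_\Q$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:trop}~a) and Proposition \ref{prop:formula}, the weight $w(h_{\alpha'})$ represents $\Trop_X(\alpha)$. Lemma \ref{lem:projection} gives the formula, and Theorem \ref{thm:duality}~a) gives the two consequences.
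\end{proof}

\section{Applications}\label{sec:app}

We return to the setting of \cite{G18}. The field $\Bbbk$ is algebraically closed of characteristic $0$, and a toroidal embedding $X_0\subseteq X$ carries the lattice $M=\cO^*(X_0)/\Bbbk^*$. We first decide when tropicalization loses no information.

\begin{cor}
Let $X$ be smooth and complete, with a simple normal crossing boundary whose components have connected intersections. Then $\Trop_X\otimes\Q$ is injective if and only if the following three conditions hold:
\begin{enumerate}
\item $\phi$ is injective on every cone of $\Sigma$;
\item rational and numerical equivalence agree on $X$, with rational coefficients;
\item the closed strata span $A_*(X)_\Q$.
\end{enumerate}
In that case it is bijective if and only if $R(\Sigma)\to A^*(X)_\Q$ is injective.
\end{cor}

\begin{proof}
The complex $\Sigma$ is unimodular. Suppose that $\Trop_X\otimes\Q$ is injective. By Proposition \ref{prop:formula}, no nonzero class is orthogonal to all closed strata. This gives b). It also gives c), since the intersection pairing on the finite-dimensional space of numerical classes is perfect.

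Suppose that a) fails. Choose $0\neq\kappa\in K_\tau$ for some cone $\tau$, and put $\kappa_i=0$ for $i\notin\tau$. If $\sum a_iD_i=0$ in $A^1(X)_\Q$, then a multiple of this divisor is the divisor of a unit on $X_0$, so $\sum a_i\kappa_i=0$. By b) there is therefore a class $\beta\in A_1(X)_\Q$ with $\deg(D_i\cdot\beta)=\kappa_i$ for all $i$. It is nonzero, but $w(h_\beta)$ is supported on the rays of $\tau$. So $\Trop_X(\beta)=0$ by Theorem \ref{thm:duality}~b), a contradiction.

Conversely, assume a), b) and c). By Corollary \ref{cor:special}~b) and Theorem \ref{thm:kernel}, the map $\Trop_X\otimes\Q$ is the transpose of the surjection $R(\Sigma)\to A^*(X)_\Q$. The remaining assertions follow.
\end{proof}

We next give a class of varieties, possibly singular, for which tropicalization is an isomorphism over $\Z$. A subvariety of a torus $T$ is \emph{linear} if it is cut out by affine-linear equations in suitable coordinates. A \emph{linear pair} $(X,\Sigma)$ consists of a fan $\Sigma$ supported on the tropicalization of a linear variety, and the closure $X$ of that variety in the toric variety of $\Sigma$.

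We use two known facts. First, linear varieties are sch\"on, so the multiplication map from $T\times X$ to the toric variety is smooth for every such fan \cite{Tev07,LQ11}. Thus $X$ is a complete toroidal embedding, and $X_\Gamma$ is the closure of the linear variety for the subdivision $\Gamma$. Second, for unimodular $\Sigma$ the intersections of $X$ with the orbits are linear, and
\begin{equation}\label{eq:linear}
A_k(X)\to\MW_k(\Sigma),\qquad\beta\mapsto w(h_\beta)
\end{equation}
is an isomorphism \cite[Prop.~3.5 and Thm.~1.1]{G15}. For general $\Sigma$, each stratum is isomorphic to a stratum of a unimodular subdivision. It follows that linear pairs are closed under subdivisions, products with $(\Pj^1,\Pi)$, and passage to closed strata. The units of a linear variety are scalar multiples of characters, so the cone complex of $X$ has the same cycles as the fan $\Sigma$.

\begin{thm}\label{thm:linear}
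For every linear pair $(X,\Sigma)$, the map $\Trop_X\colon A_*(X)\to A_*(\Sb)$ is an isomorphism.
\end{thm}

\begin{proof}
For a unimodular subdivision $\Gamma$ and $c\in\MW_k(\Gamma)$, let $\beta(c)\in A_k(X_\Gamma)$ be the preimage of $c$ under \eqref{eq:linear}. Since $\Gamma$ has no degenerate cones, $h_{\beta(c)}=h_c$. By Proposition \ref{prop:formula}, $\beta(c)$ tropicalizes to the class of $c$. Applying this to all closed strata and pushing forward shows that $\Trop_X$ is surjective.

To prove injectivity we construct a left inverse. Let $(f,F)$ be a morphism of linear pairs with unimodular fans, and suppose that $F_*c$ is a Minkowski weight $c'$ on the target fan. All classes on the target are admissible, so Lemma \ref{lem:projection} gives $F_*h_c=h_{c'}$. By \eqref{eq:push} and \eqref{eq:linear} we get $f_*\beta(c)=\beta(c')$.

Taking for $F$ a subdivision, we see that the image $\rho(c)\in A_k(X)$ of $\beta(c)$ depends only on the cycle of $c$. Passing to suitable unimodular subdivisions, we see that $\rho$ commutes with push-forwards. Applied to all closed strata, the construction gives a map $\rho\colon Z_k(\Sb)\to A_k(X)$. By the definition of tropicalization, $\rho(\Trop_X(Z))=[Z]$ for every subvariety $Z$.

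It remains to show that $\rho$ respects rational equivalence. Let $W$ be a Minkowski weight on a unimodular subdivision of $\Star(\tau)\times\Pi$. By Lemma \ref{lem:weight}~c), the restriction of $\beta(W)$ to the boundary divisor $D_u$ is $\beta(W/u)$. The divisor $\sum_ut(e_u)D_u$ is principal. Hence $\sum_ut(e_u)\beta(W/u)$ vanishes in the Chow group of the corresponding modification of $(X\cap V(\tau))\times\Pj^1$. Pushing forward to $X$ gives $\rho(p_*(t\cdot W))=0$.
\end{proof}

\begin{example}
Let $X=\Pj^n$, with boundary consisting of $r\geq1$ general hyperplanes. If $r>n$, then $(X,\Sigma)$ is a linear pair and $\Trop_X$ is an isomorphism. If $r\le n$, then $\Sigma$ and each of its stars consist of the faces of a single cone. Lemma \ref{lem:translate}, applied to that cone, gives $A_k(\Sb)=0$ for all $k>0$. In particular, the two tropical lines shown to be rationally equivalent in \cite[Example 4.16]{G18} are both rationally equivalent to zero.
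\end{example}

\begin{rem}
Theorem \ref{thm:linear} applies to all complete toric varieties. The quotient of $\Pj^2$ by $\mu_3$ acting with weights $(0,1,2)$ has class group $\Z\oplus\Z/3$. So tropical Chow groups can have torsion, and Theorem \ref{thm:duality}~a) does not hold with integer coefficients.
\end{rem}

Finally, let $Y$ be a projective toric variety with torus $T$. Let $\operatorname{LSM}$ be the coarse space of genus $0$ logarithmic stable maps to $Y$ with fixed contact orders and $n\geq3$ markings, at least one of which has contact order $0$. Let $\operatorname{TSM}$ be the cone complex of the corresponding tropical stable maps. Gross's correspondence \cite[Cor.~5.2]{G18} computes the tropicalizations of products of descendant classes and evaluation divisors on $\operatorname{LSM}$. The next statement shows that these tropicalizations determine the algebraic classes, in every dimension and including torsion.

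\begin{cor}
Tropicalization is an isomorphism $A_*(\operatorname{LSM})\to A_*(\overline{\operatorname{TSM}})$.
\end{cor}

\begin{proof}
The variety $M_{0,n}\times T$ is linear, and $\overline M_{0,n}\times Y$ is its closure for the product of the fan $M_{0,n}^{\mathrm{trop}}$ with the fan of $Y$; see \cite{Tev07} and \cite[Section 5]{G18}. By \cite[Thm.~B]{Ran17}, $\operatorname{TSM}$ is a subdivision of this product and $\operatorname{LSM}$ is the associated toroidal modification. So $(\operatorname{LSM},\operatorname{TSM})$ is a linear pair, and Theorem \ref{thm:linear} applies.
\end{proof}

\end{document}
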